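\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^d\mathrm{CQB}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Cross quadratic bisectional curvature and Fanoness]{Nonnegative cross quadratic bisectional curvature and Fanoness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Zheng proved that the K\"ahler-Ricci flow deforms a compact K\"ahler manifold with $\CQB_1\ge0$ or $\dCQB_1\ge0$ to positive Ricci curvature, unless its universal cover has a flat de Rham factor. We give a short proof. In place of a family of invariant convex sets cut out by three conditions, we propagate one inequality, which is linear in the curvature. The same argument covers both curvature conditions, as well as their non-positive and Riemannian versions.
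\end{abstract}

\maketitle

\section{Introduction}

The {\em cross quadratic bisectional curvature} $\CQB$ and its dual $\dCQB$ were introduced by Ni \cite{N} in the search for a curvature characterization of K\"ahler C-spaces. Their sign on such spaces is studied in \cite{N,NZ,JZ}. Let $(M^n,g)$ be a connected K\"ahler manifold with curvature tensor $R$, and let $\{E_\alpha\}$ be a unitary frame of the holomorphic tangent space $T'_xM$. For linear maps $A:T''_xM\to T'_xM$ and $B:T'_xM\to T''_xM$ one sets
\begin{align*}
\CQB(A)&=\sum_\alpha \Ric(A\ol E_\alpha,\ol{A\ol E_\alpha})-\sum_{\alpha,\beta}R(E_\alpha,\ol E_\beta,A\ol E_\alpha,\ol{A\ol E_\beta}),\\
\dCQB(B)&=\sum_\alpha \Ric(\ol{BE_\alpha},BE_\alpha)+\sum_{\alpha,\beta}R(E_\alpha,\ol E_\beta,\ol{BE_\alpha},BE_\beta).
\end{align*}
We write $\CQB_1\ge0$ (or $\dCQB_1\ge0$) if the corresponding form is nonnegative on all maps of rank one, at every point. Since $\CQB$ vanishes identically on curves, conditions on $\CQB_1$ are always understood with $n\ge2$.

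The purpose of this article is to give a simpler proof of the following theorem of Ni and Zheng \cite[Theorems 1.3 and 3.1]{NZ}.

\begin{theorem}\label{thm:fano}
Let $(M,g)$ be a compact K\"ahler manifold with $\CQB_1\ge0$ or $\dCQB_1\ge0$, whose universal cover has no flat de Rham factor. Then the K\"ahler-Ricci flow $g(t)$ starting at $g$ has positive Ricci curvature for all small $t>0$. In particular $M$ is Fano.
\end{theorem}

The difficulty is that the flow does not preserve $\Ric\ge0$ in general. The proof in \cite{NZ} follows B\"ohm and Wilking \cite{BW}, who treated nonnegative sectional curvature. It imposes three conditions: the sign of $\Ric$, a bound on $\|R\|$, and a quadratic inequality
\[
|\Ric(X,\ol Y)-R(X,\ol Y,Z,\ol Z)|^2\le (D+tE)\Ric(X,\ol X)\Ric(Y,\ol Y),\qquad |Z|=1.
\]
One checks that they define convex sets, verifies that each condition is preserved by the curvature ODE, and applies a maximum principle for time-dependent sets. Liu \cite{Liu} used the same scheme for non-positive bisectional curvature. Lee \cite{Lee} extended it to a Hermitian flow, applying the maximum principle directly to the sign condition and to a quadratic inequality, and remarked that a pinching condition on the initial metric is enough.

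We work instead with the single inequality
\begin{equation}\label{eq:dom}
|R(X,\ol X,Y,\ol Y)|\le \Lambda\,|X|^2\Ric(Y,\ol Y)\qquad\text{for all }X,Y\in T'_xM,\ x\in M.
\end{equation}
Either hypothesis of Theorem \ref{thm:fano} implies it with $\Lambda=n$ (Lemma \ref{lem:cqb}). So it suffices to prove the following.

\begin{theorem}\label{thm:dom}
The conclusion of Theorem \ref{thm:fano} holds for every compact K\"ahler manifold which satisfies \eqref{eq:dom} for some $\Lambda>0$ and whose universal cover has no flat de Rham factor.
\end{theorem}

Inequality \eqref{eq:dom} already contains $\Ric\ge0$, and it gives a quadratic inequality of the above type by Cauchy-Schwarz. Our point is that the quadratic inequality never has to be differentiated. For each choice of sign \eqref{eq:dom} is linear in $R$, and one first-zero argument shows that it persists with a growing constant (Proposition \ref{prop:main}). There is no convexity to check, no ODE to study, and no second condition to propagate.

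The idea of absorbing the reaction terms into a constant that grows with time is due to \cite{BW}. The polarization in Lemma \ref{lem:Q} appears in \cite[Claim 1]{Liu} and \cite{NZ}. As in \cite{BW,Liu,NZ}, the proof ends with Hamilton's strong maximum principle \cite{H86}, whose proof we recall. Beyond that we use only the short-time existence of the flow, the evolution equation of $R$, the scalar heat equation, and the de Rham decomposition. The non-positive and Riemannian cases are treated in the last section.

\section{Two pointwise estimates}

Everything in this section takes place in one tangent space. The first lemma refines the trace argument of \cite[\S2]{NZ}.

\begin{lemma}\label{lem:cqb}
If $\CQB_1\ge0$ or $\dCQB_1\ge0$, then \eqref{eq:dom} holds with $\Lambda=n$.
\end{lemma}

\begin{proof}
Given $X=\sum c_\alpha E_\alpha$ and $Y$, define $A\ol E_\alpha=c_\alpha Y$ and $BE_\alpha=\ol{c_\alpha Y}$. Put $r=\Ric(Y,\ol Y)$. Then
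\[
\CQB(A)=|X|^2r-R(X,\ol X,Y,\ol Y),\qquad \dCQB(B)=|X|^2r+R(X,\ol X,Y,\ol Y).
\]
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the Hermitian form $X\mapsto R(X,\ol X,Y,\ol Y)$. Their sum is $r$. If $\CQB_1\ge0$, then every $\mu_i\le r$. Summing gives $r\ge0$, and $\mu_i=r-\sum_{j\ne i}\mu_j\ge-(n-2)r$. If $\dCQB_1\ge0$, then every $\mu_i\ge-r$, and in the same way $r\ge0$ and $\mu_i\le nr$. In both cases $|\mu_i|\le nr$.
\end{proof}

The same summation shows that $\CQB_1>0$ or $\dCQB_1>0$ implies $\Ric>0$, which is \cite[Theorem 1.1]{NZ}.

Next we estimate the reaction term in the evolution of the bisectional curvature. In a unitary frame it is
\begin{equation}\label{eq:Q}
Q(X,Y)=\sum_{p,q}\Big(R_{p\bar qX\ol X}R_{q\bar pY\ol Y}+|R_{p\bar qY\ol X}|^2-|R_{X\bar pY\bar q}|^2\Big).
\end{equation}

\begin{lemma}\label{lem:Q}
Let $\rho\le mg$ be a Hermitian form such that $|R(X,\ol X,Y,\ol Y)|\le\rho(Y,\ol Y)$ for all unit vectors $X,Y$. Then, with $c=12n^2$,
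\[
|Q(X,Y)|\le cm\,\rho(Y,\ol Y)\qquad\text{for all unit vectors }X,Y.
\]
\end{lemma}

\begin{proof}
A Hermitian form $h$ with $-\rho\le h\le\rho$ satisfies $|h(U,\ol V)|^2\le\rho(U,\ol U)\rho(V,\ol V)$. (If $\rho>0$, diagonalize $h$ in a $\rho$-unitary basis. In general replace $\rho$ by $\rho+\varepsilon g$.) Apply this to $h=R(Z,\ol Z,\cdot,\cdot)$ and polarize in $Z$. Since $\frac14\sum_{k=0}^3|Z+i^kW|^2=2$ for unit vectors $Z,W$, we get
\[
|R_{Z\ol WU\ol V}|\le2\sqrt{\rho(U,\ol U)\rho(V,\ol V)}.
\]
So each of the $3n^2$ products in \eqref{eq:Q} has modulus at most $4m\rho(Y,\ol Y)$.
\end{proof}

\section{Fanoness via the K\"ahler-Ricci flow}

Let $M$ be compact, and let $g(t)$, $0\le t\le T$, be a smooth solution of $\partial_tg_{\alpha\bar\beta}=-R_{\alpha\bar\beta}$ with $g(0)=g$ \cite{H82,Cao}. By Uhlenbeck's trick \cite{H86} we regard $(T'M,g(t))$ as a fixed Hermitian bundle with a time-dependent metric connection. Put $\Box=\partial_t-\Delta$, where $\Delta=\frac12\sum_a\nabla^2_{a,a}$ in a real orthonormal frame. Then $\Box g=0$, and the standard evolution equation of the curvature \cite{H86,Mok} and its trace read
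\begin{equation}\label{eq:evol}
(\Box R)(X,\ol X,Y,\ol Y)=Q(X,Y),\qquad (\Box\Ric)(Y,\ol Y)=\sum_\alpha Q(E_\alpha,Y).
\end{equation}

We use the maximum principle in its elementary form. Extend vectors at $(x_0,t_0)$ by parallel transport along the radial geodesics of $g(t_0)$, and keep them constant in $t$. This preserves their inner products, and at $(x_0,t_0)$ the operator $\Box$ commutes with evaluating a tensor on them. If a function $f$ obtained in this way is positive for $t<t_0$ and vanishes at $(x_0,t_0)$, then $\partial_tf\le0\le\Delta f$ there. Thus {\em $\Box f\le0$ at a first zero.}

\begin{proposition}\label{prop:main}
If $g(0)$ satisfies \eqref{eq:dom}, then there are $\tau,L>0$ such that
\[
\Ric\ge0\quad\text{and}\quad \Box\,(e^{Lt}\Ric)\ge0\qquad\text{on }M\times[0,\tau].
\]
\end{proposition}

\begin{proof}
Choose $m>0$ with $2\Lambda(\Ric+g)\le mg$ on $M\times[0,T]$, then $L>2(2n\Lambda+1)cm$, and let $\tau=\min\{T,1/L\}$. For $0<\delta\le1$ and $t\le\tau$ put
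\[
\rho=\Lambda(1+Lt)(\Ric+\delta g),
\]
so that $\rho\le mg$. We claim that on $M\times[0,\tau]$
\begin{equation}\label{eq:claim}
f:=\rho(Y,\ol Y)\pm R(X,\ol X,Y,\ol Y)>0
\end{equation}
for both signs and all unit vectors $X,Y$.

This holds at $t=0$ by \eqref{eq:dom}. If it fails later, then by compactness $f$ has a first zero, at some $(x_0,t_0,X,Y)$ and for one of the signs. At that point $\rho$ satisfies the hypothesis of Lemma \ref{lem:Q}. Moreover $\rho(Y,\ol Y)>0$. Otherwise $R(E_\alpha,\ol E_\alpha,Y,\ol Y)=0$ for all $\alpha$, so $\Ric(Y,\ol Y)=0$ and $\rho(Y,\ol Y)\ge\Lambda\delta$, which is absurd. By \eqref{eq:evol} and Lemma \ref{lem:Q},
\begin{align*}
\Box f&=\frac{L}{1+Lt_0}\,\rho(Y,\ol Y)+\Lambda(1+Lt_0)\sum_\alpha Q(E_\alpha,Y)\pm Q(X,Y)\\
&\ge\Big(\frac L2-(2n\Lambda+1)cm\Big)\rho(Y,\ol Y)>0.
\end{align*}
This is impossible at a first zero, and \eqref{eq:claim} follows.

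Letting $\delta\to0$, we see that $g(t)$ satisfies \eqref{eq:dom} with the constant $2\Lambda$. In particular $\Ric\ge0$. Lemma \ref{lem:Q} with $\rho=2\Lambda\Ric$ then gives $\Box\Ric\ge-2n\Lambda cm\Ric\ge-L\Ric$.
\end{proof}

It remains to apply Hamilton's strong maximum principle \cite[Lemma 8.2]{H86}. For completeness we include the standard proof of the form we need (compare \cite{BW,Liu}).

\begin{lemma}[Hamilton]\label{lem:strong}
Let $h\ge0$ be a smooth family of Hermitian forms on $T'M$ with $\Box h\ge0$ on $M\times[0,\tau]$. Then for some $\tau'>0$ the rank of $h$ is constant on $M\times(0,\tau')$, and $\ker h(t)$ is $g(t)$-parallel for $0<t<\tau'$.
\end{lemma}

\begin{proof}
Let $u_k$ be the minimum of $\sum_{i\le k}h(E_i,\ol E_i)$ over unitary $k$-frames, so that $u_k>0$ exactly where $\rank h>n-k$. Suppose $u_k(\cdot,s)\not\equiv0$. Solve $\Box\phi=0$ for $t\ge s$, with smooth initial value $0\le\phi(\cdot,s)\le u_k(\cdot,s)$ not identically zero. For $\varepsilon>0$ the function $\sum_{i\le k}h(E_i,\ol E_i)-\phi+\varepsilon e^t$ cannot have a first zero. Hence $u_k\ge\phi>0$ for $t>s$. This shows that
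\[
\rank h(x,s)\le\rank h(y,t)\qquad\text{for all }x,y\in M\text{ and }s<t.
\]
Since the rank takes finitely many values, it is constant on some $M\times(0,\tau')$.

There $\ker h$ is a smooth subbundle. Let $Y$ be a local section. Differentiating $h(Y,\cdot)=0$ gives $(\partial_th)(Y,\ol Y)=0$ and $(\nabla_ah)(Y,\cdot)=-h(\nabla_aY,\cdot)$. Differentiating $(\nabla_ah)(Y,\ol Y)=0$ then gives $(\nabla^2_{a,a}h)(Y,\ol Y)=2h(\nabla_aY,\ol{\nabla_aY})$. Therefore
\[
0\le(\Box h)(Y,\ol Y)=-\sum_ah(\nabla_aY,\ol{\nabla_aY}),
\]
and so $\nabla_aY\in\ker h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dom} and \ref{thm:fano}]
By Lemma \ref{lem:cqb} we may assume \eqref{eq:dom}. By Proposition \ref{prop:main}, Lemma \ref{lem:strong} applies to $h=e^{Lt}\Ric$. Suppose that the kernel is nonzero on $M\times(0,\tau')$. Fix $x\in M$, and choose $t_j\to0$ and unit vectors $Y_j\in\ker\Ric(x,t_j)$ converging to a vector $Y$. Parallel transport along a given path depends continuously on $t$, so every $g(0)$-parallel translate of $Y$ lies in $\ker\Ric(g(0))$. These translates span a nonzero parallel subbundle, which by de Rham's theorem is tangent to a K\"ahler factor of the universal cover of $(M,g(0))$. By \eqref{eq:dom} this factor has zero bisectional curvature. So it is flat, contrary to the hypothesis.

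Hence $\Ric(g(t))>0$ for $0<t<\tau'$. In particular $c_1(M)>0$, that is, $M$ is Fano.
\end{proof}

\section{Non-positive and Riemannian cases}

Lemma \ref{lem:Q} bounds the absolute value of $Q$, so the sign of the curvature played no role above. This gives the non-positive version \cite[Theorem 5.2]{NZ}.

\begin{theorem}
Let $(M,g)$ be a compact K\"ahler manifold with $\CQB_1\le0$ or $\dCQB_1\le0$, whose universal cover has no flat de Rham factor. Then $\Ric(g(t))<0$ for all small $t>0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:cqb}, applied to $-R$, gives \eqref{eq:dom} with $-\Ric$ in place of $\Ric$. Repeat \S3 with $\rho=\Lambda(1+Lt)(-\Ric+\delta g)$ and $h=-e^{Lt}\Ric$.
\end{proof}

In the Riemannian setting let $R(X,Y,X,Y)$ be the sectional curvature of an orthonormal pair, and consider the condition
\begin{equation}\label{eq:real}
|R(X,Y,X,Y)|\le\Lambda|X|^2\Ric(Y,Y).
\end{equation}
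Nonnegative sectional curvature implies it with $\Lambda=1$. In real dimension $n\ge2$, either of the conditions $|X|^2\Ric(Y,Y)\mp R(X,Y,X,Y)\ge0$ implies it with $\Lambda=n$, by the proof of Lemma \ref{lem:cqb}. So the next statement contains the deformation theorem of \cite{BW} for compact manifolds, as well as \cite[Theorem 3.2]{NZ}.

\begin{theorem}
Let $(M,g)$ be a compact Riemannian manifold satisfying \eqref{eq:real} for some $\Lambda>0$, whose universal cover has no flat de Rham factor. Then the Ricci flow starting at $g$ has positive Ricci curvature for all small $t>0$.
\end{theorem}

\begin{proof}
Only Lemma \ref{lem:Q} needs to be adapted. All vectors below have unit length. Suppose $|R(X,Y,X,Y)|\le\rho(Y,Y)$ and $\rho\le mg$. The tensor $S(X,Z;U,V)=\frac12(R_{XUZV}+R_{XVZU})$ is symmetric in each pair, so as before
\[
|S(X,Z;U,V)|\le\sqrt{\rho(U,U)\rho(V,V)}.
\]
The Bianchi identity gives $3R_{XYZW}=2S(X,Z;Y,W)-2S(X,W;Y,Z)$. Hence
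\[
|R_{XYZY}|\le\rho(Y,Y),\qquad |R_{XYZW}|\le\tfrac43\sqrt{m\rho(Y,Y)}.
\]
By \cite{H82,H86}, the reaction term of $R(X,Y,X,Y)$ is a fixed multiple of
\[
\sum_{p,q}\big(R_{pXqX}R_{pYqY}+R_{pXqY}^2-2R_{pXqY}R_{pYqX}\big).
\]
It is therefore bounded in absolute value by $c(n)m\rho(Y,Y)$. The argument of \S3 now applies with symmetric forms in place of Hermitian ones.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} C. B\"ohm and B. Wilking, \emph{Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature}, Geom. Funct. Anal. \textbf{17} (2007), 665--681.

\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem{H82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

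\bibitem{H86} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{JZ} R.-Q. Jian and Z. Zhang, \emph{The cross quadratic bisectional curvature of K\"ahler C-spaces of classical type}, arXiv:2610.39012.

\bibitem{Lee} M.-C. Lee, \emph{Hermitian manifolds with quasi-negative curvature}, arXiv:1810.07325.

\bibitem{Liu} G. Liu, \emph{Compact K\"ahler manifolds with nonpositive bisectional curvature}, Geom. Funct. Anal. \textbf{24} (2014), 1591--1607; arXiv:1112.1479.

\bibitem{Mok} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem{N} L. Ni, \emph{The fundamental group, rational connectedness and the positivity of K\"ahler manifolds}, arXiv:1902.00974.

\bibitem{NZ} L. Ni and F. Zheng, \emph{K\"ahler manifolds and cross quadratic bisectional curvature}, J. Eur. Math. Soc. \textbf{27} (2025), 1715--1738. References here are to the version arXiv:1903.02701.

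\end{thebibliography}

\end{document}
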